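\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title{On Rees algebras of arbitrary two-row matrices of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be generated by the $2$-minors of any $2\times n$ matrix of linear forms. We show that each of the properties Cohen-Macaulay, Koszul, and normal holds for the Rees algebra of $I$ exactly when $I$ has a linear resolution. In that case the Rees algebra and the special fiber ring have squarefree quadratic initial ideals, and rational or $F$-rational singularities. We also list all matrices with Cohen-Macaulay special fiber ring. This answers two questions of Ramkumar and Sammartano. The proofs rest on a standard monomial theory built from the Schubert varieties of a general flag.
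\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring over an algebraically closed field $\kk$, let $\M$ be a $2\times n$ matrix of linear forms, and let $I=I_2(\M)$ be its ideal of minors. The Rees algebra $\R(I)$ and the special fiber ring $\F(I)$ are the coordinate rings of the graph and of the image of the rational map given by the minors. Ramkumar and Sammartano \cite[Theorem 1.1]{RS} proved that both are Cohen-Macaulay and Koszul if $I$ has the expected codimension $n-1$. They asked whether these rings are normal, with rational or $F$-rational singularities. They also asked whether the rings remain quadratic for every concatenation of scroll and Jordan blocks, whatever the codimension \cite[Questions 9.1 and 9.3]{RS}.

We answer both questions affirmatively. Moreover, we drop every hypothesis on $\M$ and find the exact range in which the conclusion of their theorem holds. The blocks of a Kronecker-Weierstrass normal form and their sizes are recalled in Section \ref{SecPrelim}.

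\begin{thm}\label{ThmMain}
Let $\M$ be any $2\times n$ matrix of linear forms with $I=I_2(\M)\neq0$. The following are equivalent:
\begin{enumerate}
\item $\R(I)$ is Cohen-Macaulay;
\item $\R(I)$ is Koszul;
\item $\R(I)$ is normal;
\item $\F(I)$ is normal;
\item $I$ is integrally closed;
\item $I$ has a linear resolution;
\item the size of every nilpotent block of $\M$ is at most the size of every scroll block.
\end{enumerate}
If they hold, then in suitable linear coordinates the defining ideals of $\R(I)$ and $\F(I)$ have squarefree quadratic initial ideals. Both rings are Koszul normal Cohen-Macaulay domains. They are $F$-rational if $\operatorname{char}\kk>0$, and have rational singularities if $\operatorname{char}\kk=0$.
\end{thm}

\begin{thm}\label{ThmMain2}
Suppose that the conditions of Theorem \ref{ThmMain} fail. Then $\F(I)$ is Cohen-Macaulay if and only if $\M$ has exactly one nilpotent block and all its scroll blocks have size $1$. In this case $\F(I)$ is also Koszul.
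\end{thm}

Condition (6) holds in the expected codimension, by the Eagon-Northcott complex. Condition (7) is vacuous for concatenations of scroll and Jordan blocks. Thus Theorem \ref{ThmMain} contains the theorem of \cite{RS} and settles the two questions.

Several cases were known before \cite{RS}. Conca, Herzog, and Valla \cite{CHV} obtained the Koszul property and rational singularities for balanced rational normal scrolls. For arbitrary scrolls, the Koszul property is due to Sammartano \cite{Sa}, and the Cohen-Macaulayness of $\F(I)$ to Lin and Shen \cite{LS}. Bruns, Conca, and Varbaro \cite{BCV} proved that, in the expected codimension, $I$ is of fiber type and its powers have linear resolutions. For matrices whose entries are zeros and distinct variables, the Koszul property and rational or $F$-rational singularities were established in \cite{Sparse}. The equivalence of (6) and (7) goes back to Catalano-Johnson \cite{CJ}; see also \cite{NTV}. With more than two rows, the Koszul property can fail even in the expected codimension \cite{ALMSS}.

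Our method differs from the degenerations of matrices used in \cite{RS}. We intersect the variety $Y=\operatorname{Proj}\F(I)\subseteq\Gr(2,n)$ with the Schubert varieties of a general flag. Linear algebra of pencils shows that each intersection is irreducible or a union of linear spaces. The resulting strata index a basis of standard monomials of $\F(I)$. This step is the hyperplane section argument of Hodge and Seshadri, for which \cite{CFL} gives a general framework. The Rees algebra is then obtained from the special fiber ring of a matrix with one more column, by gluing on a piece that comes from a Schubert variety. For generic matrices, straightening laws on Rees algebras go back to \cite{EH}. Finally, we prove $F$-rationality by induction on the strata.

\section{Preliminaries}\label{SecPrelim}

We write $[\,\cdot\,]_e$ for the component of degree $e$, and $\mm$ for the irrelevant ideal of $S$. Put $\R=\R(I)=S[I\tau]$ and $\F=\F(I)=\kk[[I]_2\tau]\cong\kk[[I]_2]$. Both are standard graded by giving degree $1$ to $[S]_1$ and $[I]_2\tau$.

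\subsection{Normal forms}
By Kronecker's theorem \cite[Chapter XII]{Ga}, row operations, column operations, and a change of variables turn $\M$ into a concatenation of zero columns and of blocks in disjoint sets of variables. The {\bf scroll}, {\bf Jordan}, and {\bf nilpotent} blocks of {\bf size} $m\geq1$ are, respectively,
$$
\begin{pmatrix}z_1&\cdots&z_m\\ z_2&\cdots&z_{m+1}\end{pmatrix},\quad
\begin{pmatrix}z_1&\cdots&z_{m-1}&z_m\\ z_2+\varepsilon z_1&\cdots&z_m+\varepsilon z_{m-1}&\varepsilon z_m\end{pmatrix},\quad
\begin{pmatrix}0&z_1&\cdots&z_m\\ z_1&\cdots&z_m&0\end{pmatrix}.
$$
The sizes are invariants of $\M$. Zero columns and unused variables affect none of our statements, so we discard them.

Let $W$ be the vector space with coordinate ring $S$, let $N=\dim W$, and let $V=\kk^n$. The rows of $\M$ are linear maps $a,b\colon W\to V$ with no common kernel. For $s=(s_0:s_1)\in\PP^1$ put $M_s=s_0a+s_1b$. The symbol $s'$ always denotes a point of $\PP^1$ other than $s$. Let $d$ be the number of scroll blocks. For general $s$, the map $M_s$ has kernel of dimension $d$ and rank $\rho=N-d$. There are $n-\rho$ nilpotent blocks.

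\begin{definition}
The matrix $\M$ has {\bf type A} if all its nilpotent blocks have size $1$. It has {\bf type B} if it fails condition (7), it has exactly one nilpotent block, and all its scroll blocks have size $1$.
\end{definition}

Let $\mathfrak z$ be the ideal generated by the variables of the nilpotent blocks, and put $\widetilde I=I+\mathfrak z\mm$. This is the ideal of minors of a matrix of type A: replace the nilpotent blocks by one block of size $1$ for each of their variables.

\begin{lemma}\label{LemTilde}
The ideals $I$ and $\widetilde I$ agree on $W\setminus\{0\}$. They are equal if and only if \textup{(7)} holds.
\end{lemma}

\begin{proof}
Where an entry of $\M$, say $b_1$, is invertible, $I$ is generated by the entries of $a-(a_1/b_1)b$. Those in the nilpotent columns generate $\mathfrak z$. This proves the first claim.

Both ideals are multigraded by the blocks. So we must decide when the minors formed from a nilpotent block of size $m$ and a block with rows $a',b'$ span all products of their variables. The two blocks may coincide. A functional on these products is given by points $w_1,\dots,w_m$ of the space of the second block. It kills the minors exactly when
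$$(a'-tb')(w_1+tw_2+\dots+t^{m-1}w_m)=0$$
identically in $t$. For Jordan and nilpotent blocks, $a'-tb'$ is injective over $\kk[t]$. For a scroll block of size $m'$, its kernel is generated by $(t^{m'},\dots,t,1)$, so there is a nonzero solution if and only if $m'<m$.
\end{proof}

\subsection{Blowup algebras}
Let $W^\circ\subseteq W$ be the locus where $\M$ has rank $2$. Taking row spaces gives a morphism $W^\circ\to\Gr(2,V)$. Let $Y$ be the closure of its image, so that $\F$ is the homogeneous coordinate ring of $Y$. For $L\in Y$ put
$$W_L=\{w\in W: a(w),b(w)\in L\}.$$
This linear space is nonzero, by semicontinuity.

\begin{lemma}\label{LemFiber}
The ring $\R\otimes_\F\Frac\F$ is a polynomial ring over $\Frac\F$ on a nonempty set of linear forms of $S$. In particular, if $\F$ is normal, then it is integrally closed in $S[\tau]$.
\end{lemma}

\begin{proof}
Let $L$ be the generic point of $Y$. The generic fiber of $\Spec\R\to\Spec\F$ is an integral closed subscheme of the linear space $W_L$. It contains the dense subset of matrices of rank $2$, so it is all of $W_L$.
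\end{proof}

\begin{lemma}\label{LemIntegral}
Let $J\subseteq S$ be a nonzero ideal generated in degree $e$. If $f\in[S]_e$ lies in $J$ locally on $W\setminus\{0\}$, then $f$ satisfies a homogeneous equation of integral dependence over $\kk[[J]_e]$.
\end{lemma}

\begin{proof}
On the blowup of $\PP(W)$ along $J$, the form $f$ is a section of the line bundle generated by $[J]_e$. The section ring of this line bundle is finite over $\kk[[J]_e]$.
\end{proof}

\begin{lemma}\label{LemLocal}
For every $\M$, the scheme $\Spec\R\setminus V(\mm\R)$ is normal, and it is $F$-rational in positive characteristic. The ring $\R$ is regular in codimension one.
\end{lemma}

\begin{proof}
Work at a point $w\neq0$, where we may assume $b_1(w)\neq0$, and put $\sigma=a_1/b_1$. Let $J\subseteq S[t]$ be generated by the entries of $a-(t+\sigma(w))b$. Near $(w,0)$ we have $J=I+(g)$, where $g=t+\sigma(w)-\sigma$. Setting $g=0$ shows that $\R(I)$ is locally an algebra retract of $\R(J)$.

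By the Smith normal form over $\kk[t]_{(t)}$, we may write $J=(t^{\mu_1}x_1,\dots,t^{\mu_r}x_r)$ for suitable variables $x_i$ and integers $\mu_i\geq0$. A monomial $t^\alpha x_1^{\beta_1}\cdots x_r^{\beta_r}$ lies in $J^k$ if and only if $\mu\cdot\gamma\leq\alpha$ for some integer point $\gamma$ of the polytope $\{0\leq\gamma\leq\beta,\ |\gamma|=k\}$. For the integral closure of $J^k$ one allows real points. The polytope has integer vertices, so the two conditions agree. Hence $\R(J)$ is a localization of a normal toric ring, and is strongly $F$-regular in positive characteristic. Normality and strong $F$-regularity pass to retracts, which proves the first claim.

The ideal $\mm\R$ is a nonzero prime, and $\R_{\mm\R}$ is regular by Lemma \ref{LemFiber}. The second claim follows.
\end{proof}

\subsection{Squarefree degenerations}\label{SubsecDeg}
For a finite poset $\cP$, let $\Delta(\cP)$ be the simplicial complex of its chains. Its Stanley-Reisner ideal is generated by the products of two incomparable elements. We say that a standard graded algebra $B$ {\bf degenerates to} $\Delta(\cP)$ if this ideal is an initial ideal of the defining ideal of $B$. Then $B$ is Koszul. If $\Delta(\cP)$ is Cohen-Macaulay, then $B$ is Cohen-Macaulay, and $B$ is $F$-injective in positive characteristic \cite[Section 2]{CH}.

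We use the usual gluing principle: if two Cohen-Macaulay complexes of dimension $\delta$ meet in a Cohen-Macaulay complex of dimension $\delta-1$, then their union is Cohen-Macaulay.

\section{General Schubert sections}\label{SecSchubert}

This section describes the intersections of $Y$ with Schubert varieties in general position. Fix a general flag $V=V_0\supset V_1\supset\dots\supset V_n=0$, and any basis with $V_i=\langle e_i,\dots,e_{n-1}\rangle$. For $0\leq i<j<n$, let $p_{ij}$ be the Pl\"ucker coordinate in this basis, and put
$$\Omega_{ij}=\{L: L\subseteq V_i,\ L\cap V_j\neq0\},\qquad Y_{ij}=Y\cap\Omega_{ij}.$$
The intersection is scheme-theoretic. For other pairs $(i,j)$, both sets are empty.

We recall some classical facts \cite{BV}. The variety $\Omega_{ij}$ has codimension $i+j-1$, and it is smooth at every $L\not\subseteq V_j$. The intersection of $\Omega_{ij}$ and $\Omega_{i'j'}$ is $\Omega_{\max(i,i'),\max(j,j')}$. The coordinate $p_{ij}$ vanishes on $\Omega_{i'j'}$ unless $i'\leq i$ and $j'\leq j$. Its zero scheme on $\Omega_{ij}$ is the reduced union $\Omega_{i+1,j}\cup\Omega_{i,j+1}$.

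We also need Kleiman's theorem \cite{Kl}, in the following characteristic-free form. Let $Y'\to\Gr(2,V)$ be a morphism from a variety, and let $\Omega$ be a reduced equidimensional closed subscheme of $\Gr(2,V)$. Then the preimage of a general translate of $\Omega$ is empty or has the expected pure codimension. Its components meet any prescribed dense open subset of $Y'$, and it has no embedded points. To see the last assertion, note that the family of all the preimages is smooth over $Y'\times\Omega$, hence reduced. Its generic fiber over $\mathrm{GL}(V)$ therefore satisfies $(S_1)$, and this property is geometric and constructible.

Put $W_i=\{w:a(w),b(w)\in V_i\}$, and let $\rho_i$ be the maximal rank of $M_s$ on $W_i$. Call $s$ {\bf regular} for $W_i$ if this rank is attained at $s$. The map $M_{s'}$ embeds $\ker M_s$ in $V$. Hence $\ker M_s\cap W_i$ has dimension $\max(d-i,0)$ for general $s$. Since $\dim W_i\geq N-2i$, we obtain
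\begin{equation}\label{EqRank}
i+\rho_i\geq\rho\quad\text{for }i\leq d,\qquad\qquad \rho_i=\dim W_i\quad\text{for }i\geq d.
\end{equation}

\begin{prop}\label{PropSections}
The scheme $Y_{ij}$ is reduced, and so is the zero scheme of $p_{ij}$ on it. Put $q=j-i$.
\begin{enumerate}
\item If $q<\rho_i$, then $Y_{ij}$ is irreducible or empty.
\item If $q>\rho_i$, then $Y_{ij}$ is empty.
\item If $q=\rho_i$, then $M_s(W_i)\cap V_j\neq0$ for only finitely many $s$. Each such $s$ is regular, and the intersection is spanned by one vector $y_s$. The scheme $Y_{ij}$ is the union of the linear spaces $\PP(y_s\wedge M_{s'}\Lambda_s)$, where $\Lambda_s=\{w\in W_i:M_sw\in V_j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the scheme
$$\Sigma_{ij}=\{(s,w)\in\PP^1\times W_i: 0\neq M_sw\in V_j\}.$$
The preimage of $Y_{ij}\cap\{p_{ij}\neq0\}$ in $W^\circ$ is isomorphic to an open subscheme of $\Sigma_{ij}$. Indeed, on this preimage $\M(w)$ has rank exactly one modulo $V_j$, which determines $s$. The map $W^\circ\to Y$ is faithfully flat over a dense open set. By Kleiman's theorem, $Y_{ij}$ is the closure of the image of the rank $2$ part of $\Sigma_{ij}$, and it is reduced if $\Sigma_{ij}$ is. We now fix $V_i$ and regard $V_j$ as a general subspace of codimension $q$ in it.

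(1) For a fixed regular $s$, the condition $M_s(W_i)+V_j\neq V_i$ on $V_j$ has codimension $\rho_i-q+1\geq2$. So it holds for no regular $s$. For each of the finitely many other $s$, either $M_s(W_i)+V_j=V_i$ or $M_s(W_i)\cap V_j=0$. Thus $\Sigma_{ij}$ is an open subscheme of a vector bundle of rank $\dim W_i-q$ over an open subset of $\PP^1$.

(2) For each $s$, the condition $M_s(W_i)\cap V_j\neq0$ has codimension at least $2$. Hence $\Sigma_{ij}$ is empty.

(3) The nonregular $s$ contribute nothing. Over the regular $s$, the spaces $M_s(W_i)$ form a vector bundle of rank $q$. We claim that the determinant of its map to $V_i/V_j$ has only simple zeros.

If $M_s(W_i)$ is constant, there are no zeros. Otherwise, for each regular $s$ we have $M_{s'}(W_i)\not\subseteq M_s(W_i)$. Pick $w\in W_i$ with $M_sw\neq0$ and $M_{s'}w\notin M_s(W_i)$. There is a subspace $V_j$ with
$$V_j\cap M_s(W_i)=\langle M_sw\rangle\qquad\text{and}\qquad M_{s'}w\notin M_s(W_i)+V_j,$$
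and it gives a simple zero at $s$. The subspaces giving a zero at $s$ form an irreducible hypersurface. A multiple zero at $s$ is therefore a condition of codimension at least $2$, which proves the claim.

It follows that $\Sigma_{ij}$ is a reduced disjoint union of dense open subsets of the spaces $\{s\}\times\Lambda_s$. Their images are as stated.

Finally, the zero scheme of $p_{ij}$ on $Y_{ij}$ is $Y\cap(\Omega_{i+1,j}\cup\Omega_{i,j+1})$. It has no embedded points, and at each generic point it agrees with $Y_{i+1,j}$ or with $Y_{i,j+1}$. So it is reduced.
\end{proof}

\begin{prop}\label{PropReducible}
If $Y_{ij}$ is reducible, then one of the following holds:
\begin{enumerate}
\item[(I)] $i\geq d$, $j-i=\dim W_i$, the set $Y_{ij}$ is finite, and the $p_{hj}$ with $i\leq h<j$ span $H^0(Y_{ij},\mathcal O(1))$;
\item[(II)] $i<d$ and $j=\rho$.
\end{enumerate}
In type A, the components of $Y_{0\rho}$ are linear spaces whose spans in $\bigwedge^2V$ are independent. In type B, the set $Y_{i\rho}$ is connected for $i<d$.
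\end{prop}

\begin{proof}
If $Y_{ij}$ is reducible, then $j=i+\rho_i$. Also $j\leq\rho$, since $Y_{0j}\neq\emptyset$. For $i<d$, \eqref{EqRank} now gives (II).

We shall use twice that the kernel vectors of a square pencil with nonzero determinant, taken at distinct $s$, are independent. Indeed, they are eigenvectors with distinct eigenvalues.

Let $i\geq d$. Then $W_i\to V_i/V_j$ is such a pencil, and each $\Lambda_s$ is spanned by a kernel vector $w_s$. For a general $s'$, the vectors $x_s=M_{s'}w_s$ are thus independent modulo $V_j$. We have $p_{hj}(x_s\wedge y_s)=(x_s)_h(y_s)_j$ for $h<j$. Moreover $(y_s)_j\neq0$, because $Y_{i,j+1}$ is empty. This gives (I).

Suppose that $\M$ has type A. For regular $s$, the subspace $M_s(W)\subseteq V$ is defined by one equation for each nilpotent block, and these equations are linear in $s$. On $V_\rho$ they form a square pencil with nonzero determinant. Hence the vectors $y_s$ attached to $Y_{0\rho}$ are independent. No $L\in Y$ lies in $V_\rho$, since $Y_{0,\rho+1}$ is empty. Therefore the map $V_\rho\wedge V\to V_\rho\otimes V/V_\rho$ embeds $y_s\wedge M_{s'}\Lambda_s$ in $y_s\otimes V/V_\rho$, and independence follows.

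Suppose that $\M$ has type B, that $i<d$, and that $Y_{i\rho}$ is reducible. Then $V_\rho=\langle y\rangle$ is a line. Choose a nonzero $v\in V_i$ supported on the $d$ scroll columns. For every $s$ there is $w\in W_i$ with $M_sw=0$ and $M_{s'}w=v$. So every component of $Y_{i\rho}$ contains $\langle y,v\rangle$.
\end{proof}

\section{Equations of the special fiber ring}\label{SecFiber}

Here $\M$ has type A or B. A {\bf stratum} is a connected component of a nonempty $Y_{ij}$. Let $\cP$ be the set of strata, ordered by reverse inclusion. Our aim is the following result.

\begin{thm}\label{ThmFiber}
The ring $\F$ degenerates to $\Delta(\cP)$, and this complex is Cohen-Macaulay. In type A, the ring $\F$ is normal.
\end{thm}

Let $Z$ be a stratum of $Y_{ij}$. The coordinate $p_{ij}$ vanishes on no irreducible component of $Z$, so $Z$ determines $(i,j)$. The zero scheme of $p_{ij}$ on $Z$ is the reduced union $\partial Z$ of the strata properly contained in $Z$. The sets $Z\setminus\partial Z$ partition $Y$, and an intersection of strata is a union of strata. We give all unions of strata the reduced structure.

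By Proposition \ref{PropReducible}, $Y_{ij}$ is irreducible if it has positive dimension and $j<\rho$. In type A, the strata with $j=\rho$ form a complete flag of linear subspaces in each component of $Y_{0\rho}$, since they are successive hyperplane sections. In particular, all strata are irreducible in type A.

\subsection{Standard monomials}
Let $Y'$ be a union of strata. Let $Z$, a stratum of $Y_{ij}$, be maximal under inclusion among those in $Y'$, and let $Y''$ be the union of the others. Then $Z\cap Y''=\partial Z$, which gives:
\begin{enumerate}
\item[$(\dagger)$] A section of $\mathcal O_{Y'}(k)$ that vanishes on $Y''$ is determined by its restriction to $Z$. This restriction is $p_{ij}$ times a unique section of $\mathcal O_Z(k-1)$.
\end{enumerate}

\begin{lemma}\label{LemForms}
For each stratum $Z$ of $Y_{ij}$ there is a form $T_Z\in[\F]_1$ that equals $p_{ij}$ on $Z$ and vanishes on every stratum not containing $Z$.
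\end{lemma}

\begin{proof}
We first show that $\dim[\F]_1\geq|\cP|$. Build up $Y$ by adding the $Y_{ij}$ in order of decreasing $j$, and for fixed $j$ in order of decreasing $i$. We follow the rank of the restriction of $[\F]_1$ to the union.

In type A, add all strata with $j=\rho$ at once. By Proposition \ref{PropReducible}, the rank equals their number. At any other step, if $Y_{ij}$ is nonempty and connected, then $p_{ij}$ raises the rank. If it is disconnected, we are in case (I). Then $Y_{i'j}$ is empty for $i'>i$, so the forms $p_{hj}$ vanish on all earlier strata. They raise the rank by the number of points. This proves the inequality.

Now add the strata one at a time, in any order compatible with inclusion. We have $H^0(Z,\mathcal O_Z)=\kk$, so by $(\dagger)$ each step raises the rank by at most one, and hence by exactly one. Choose an order that begins with the strata not containing $Z$ and continues with $Z$. The step that adds $Z$ yields $T_Z$.
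\end{proof}

When all $Y_{i'j'}$ with $i'\leq i$ and $j'\leq j$ are connected, we may and do take $T_Z=p_{ij}$. A monomial in the $T_Z$ is {\bf standard} if its support is a chain.

\begin{prop}\label{PropBasis}
Let $Y'$ be a union of strata and let $k\geq1$. The standard monomials of degree $k$ supported on strata in $Y'$ form a basis of $H^0(Y',\mathcal O(k))$. The other standard monomials vanish on $Y'$.
\end{prop}

\begin{proof}
The second claim is clear. For the first, use induction on $k$ and on the number of strata, with the notation of $(\dagger)$. The monomials that do not involve $T_Z$ restrict to a basis on $Y''$. The remaining ones are the products of $T_Z$ with the standard monomials of degree $k-1$ supported in $Z$. By $(\dagger)$, they form a basis of the sections that vanish on $Y''$.
\end{proof}

In particular, the homogeneous coordinate ring $\kk[Y']$ has a basis of standard monomials. Let $\Delta(Y')$ be the complex of chains of strata in $Y'$.

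\subsection{The boundary of a stratum}

\begin{lemma}\label{LemBoundary}
Let $Z$ be a stratum of $Y_{ij}$ of dimension $\delta\geq2$. Then either $\partial Z$ is a stratum, or $Z=Y_{ij}$ and
$$\partial Z=Z_0\cup Z_1\cup\dots\cup Z_r,$$
where $Z_0=Y_{i+1,j}$ is a stratum and $Z_1,\dots,Z_r$ are the strata of $Y_{i,j+1}$. In the second case, $Z_0\cap Z_h$ is nonempty of dimension $\delta-2$ for each $h\geq1$, and it is a stratum if $\delta\geq3$.
\end{lemma}

\begin{proof}
If $j=\rho$, then $\partial Z=Z\cap Y_{i+1,\rho}$ is a stratum by Proposition \ref{PropReducible}. Let $j<\rho$. Then $Z=Y_{ij}$ is irreducible, so its hyperplane section $\partial Z$ is connected. If $Y_{i+1,j}$ or $Y_{i,j+1}$ is empty, then $\partial Z$ is a stratum.

Otherwise $Z_0$ is irreducible, and by connectedness it meets each $Z_h$. The intersection is $Z_h\cap Y_{i+1,j+1}$, which has dimension $\delta-2$. Let $\delta\geq3$. If $j+1<\rho$, then $Y_{i+1,j+1}$ is irreducible. If $j+1=\rho$, the intersection is $\partial Z_h$, and the first case applies.
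\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFiber}]
Let $Z,Z'$ be incomparable, and expand $T_ZT_{Z'}$ in standard monomials. The product vanishes on the union of the strata that do not contain $Z\cup Z'$. By Proposition \ref{PropBasis}, each term of the expansion involves a stratum containing $Z\cup Z'$. Hence $T_ZT_{Z'}$ is the leading term of this relation, in the reverse lexicographic order given by any linear extension of $\cP$. The standard monomials are independent, so $\F$ degenerates to $\Delta(\cP)$. In the same way, $\kk[Y']$ degenerates to $\Delta(Y')$.

We show by induction on $\delta=\dim Z$ that $\Delta(Z)$ is Cohen-Macaulay of dimension $\delta$. It is the cone over $\Delta(\partial Z)$, so the cases $\delta\leq1$ are clear. For $\delta\geq2$, apply Lemma \ref{LemBoundary}. If $\partial Z$ is a stratum, we are done. If not, glue the complexes $\Delta(Z_h)$ to $\Delta(Z_0)$ one at a time, along the Cohen-Macaulay complexes $\Delta(Z_0\cap Z_h)$.

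Finally, assume type A and let $Y^\nu\to Y$ be the normalization. Apply Kleiman's theorem to $Y^\nu$, with the open set where this map is an isomorphism. It shows that the preimage of each stratum $Z$ is reduced and irreducible, and that the preimage of $\partial Z$ is reduced. So $(\dagger)$ and the proof of Proposition \ref{PropBasis} apply on $Y^\nu$, with the same forms $T_Z$. Thus $\F=\bigoplus_{k\geq0}H^0(Y^\nu,\mathcal O(k))$, which is normal.
\end{proof}

\section{Equations of the Rees algebra}\label{SecRees}

We turn to the corresponding statement for $\R$.

\begin{thm}\label{ThmRees}
If $\M$ has type A, then $\R$ degenerates to a Cohen-Macaulay complex $\Delta(\cQ)$, for a suitable poset $\cQ$.
\end{thm}

Let $z$ be a new variable, and identify $\R$ with $\kk[[I]_2,z[S]_1]\subseteq S[z]$. After a row operation, $a$ has rank $\rho$. Let $P$ be the ideal of its entries. Adding the column $\binom0z$ to $\M$ gives a matrix $\M^+$ of type A, whose special fiber ring is
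$$\F^+=\kk\big[[I]_2,\,z[P]_1\big]\subseteq\R.$$
If $d=0$, then $\R=\F^+$ and Theorem \ref{ThmFiber} applies. From now on, let $d\geq1$.

\subsection{A weight filtration}
Let $K=\ker a$. The map $b$ is injective on $K$, and $b(K)\subseteq a(W)$ because $a$ has maximal rank in the pencil. So we may write $S=\kk[x_1,\dots,x_\rho,u_1,\dots,u_d]$, with
$$a=(x_1,\dots,x_\rho,0,\dots,0),\qquad b\equiv\bar b:=(u_1,\dots,u_d,0,\dots,0)\pmod P.$$
Let $I_0$ be the ideal of minors of the matrix with rows $a,\bar b$, and put $\R_0=\kk[[I_0]_2,z[S]_1]$.

Give weight $-1$ to the $x_i$, and weight $1$ to the $u_i$ and to $z$. The {\bf weight} of a polynomial is the largest weight of its terms, and its {\bf top form} is the sum of the terms of that weight. All weights that occur in $\R$ are even.

\begin{lemma}\label{LemWeight}
The elements of $\R$ of weight at most $0$ are exactly those of $\F^+$. The top form of any other element of $\R$ lies in $\R_0$.
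\end{lemma}

\begin{proof}
Consider a nonzero point of $K$, say with $u_1\neq0$, and put $\sigma=x_1/b_1$. Near this point, $I$ is generated by the entries $y_c$ of $a-\sigma b$, and $y_1=0$. The pencil $a-tb$ has rank $\rho$, and its first $\rho$ entries are independent at $t=0$. So the other entries are combinations of these over $\kk[t]_{(t)}$. Locally, therefore,
\begin{equation}\label{EqLocal}
I=(y_2,\dots,y_\rho),\qquad P=(x_1,y_2,\dots,y_\rho),
\end{equation}
and these generators are part of a regular system of parameters.

The elements of $\F^+$ clearly have weight at most $0$. For the rest, it suffices to treat $fz^j$ with $f\in[I^k]_{2k+j}$. If its weight is at most $0$, then $f\in P^{k+j}$. By \eqref{EqLocal}, $f$ lies in $I^kP^j$ locally on $W\setminus\{0\}$. So $fz^j$ is integral over $\F^+$ by Lemma \ref{LemIntegral}. It lies in $\F^+$ by Theorem \ref{ThmFiber} and Lemma \ref{LemFiber}, applied to $\M^+$.

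If the weight is positive, then the top form $f_0$ of $f$ has degree greater than $k$ in the $u_i$. It is the $P$-adic initial form of $f$, so \eqref{EqLocal} gives $f_0\in I_0^k\,\kk(u)[x]$. Write
$$I_0=D+(u_1,\dots,u_d)(x_{d+1},\dots,x_\rho),$$
where $D$ is the ideal of minors of the first $d$ columns. A polynomial lies in $I_0^k$ if and only if the coefficient of each monomial of degree $e$ in $x_{d+1},\dots,x_\rho$ lies in $D^{k-e'}(u)^{e'}$, where $e'=\min(e,k)$.

The ideal $D$ is zero or an ideal of generic maximal minors, so its powers are primary \cite[Chapter 9]{BV}. Also $D\cap\kk[u]=0$. Hence the coefficients of $f_0$ lie in $D^{k-e'}$. By their degree in the $u_i$, they lie in $D^{k-e'}(u)^{e'}$. Thus $f_0\in I_0^k$.
\end{proof}

\subsection{Gluing two posets}
Let $V^+=\kk e_0\oplus V$, where $e_0$ corresponds to the new column. Put $A=\kk e_0\oplus a(W)$ and $B=\kk e_0\oplus b(K)$. A general flag in $V^+$ has the form $\langle e_i,\dots,e_n\rangle$ for a basis that starts with this $e_0$ and satisfies $B=\langle e_0,\dots,e_d\rangle$ and $A=\langle e_0,\dots,e_\rho\rangle$. Let $Y^+$, $\cP$, and $T_Z$ be the objects of Section \ref{SecFiber} for $\M^+$ and this basis.

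Adjoin one more basis vector $e_\infty$. The planes $\langle a+ze_\infty,\bar b+ze_0\rangle$ are dense in the Schubert variety
$$\{L\subseteq A\oplus\kk e_\infty: L\cap B\neq0\}.$$
Let $\bar p_{ij}\in S[z]$ be their Pl\"ucker coordinates. The nonzero ones are $\bar p_{0\infty}$ and those indexed by
$$\cQ_0=\cP_0\cup\{(i,\infty):1\leq i\leq d\},\qquad\text{where}\quad\cP_0=\{(i,j):0\leq i\leq d,\ i<j\leq\rho\}.$$
Both sets are distributive lattices under the componentwise order. So their complexes of chains are Cohen-Macaulay.

The coordinates indexed by $\cQ_0$ span the linear forms that vanish at $e_0\wedge e_\infty$. Hence they generate $\R_0$. The forms $U_i=\bar p_{i\infty}$, $1\leq i\leq d$, are a basis of $z\langle u_1,\dots,u_d\rangle\subseteq\R$ and have weight $2$. For $j\neq\infty$, the form $\bar p_{ij}$ is the weight $0$ part of $p_{ij}\in\F^+$.

The coordinate $\bar p_{0\infty}$ never occurs on the right side of the straightening relations
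\begin{equation}\label{EqPlucker}
\bar p_{hl}\,\bar p_{ij}=\bar p_{hj}\,\bar p_{il}-\bar p_{hi}\,\bar p_{jl}\qquad(h<i<j<l).
\end{equation}
By the standard monomial theory of Schubert varieties \cite{BV}, the monomials supported on chains of $\cQ_0$ therefore form a basis of $\R_0$.

\begin{lemma}\label{LemGlue}
The map $(i,j)\mapsto Y^+_{ij}$ identifies $\cP_0$ with a lower ideal of $\cP$, on which $T_Z=p_{ij}$. Either $\cP=\cP_0$, or $\Delta(\cP)$ and $\Delta(\cQ_0)$ have dimension $N$ and $\Delta(\cP_0)$ has dimension $N-1$.
\end{lemma}

\begin{proof}
Taking weight $0$ parts maps $\F^+$ onto the coordinate ring of $\Omega=\{L\subseteq A:L\cap B\neq0\}$. So $\Omega\subseteq Y^+$. If equality holds, then the nonempty $Y^+_{ij}$ are the Richardson varieties indexed by $\cP_0$. They are irreducible, and $\cP=\cP_0$.

Suppose that $\Omega\neq Y^+$. Then $d<\rho$, since for $d=\rho$ the matrix $\M$ is generic and $\Omega=\Gr(2,V^+)$. Hence $\dim\Omega=d+\rho-1=N-1$, and $\dim Y^+=N$. For $(i,j)\in\cP_0$, the set $Y^+_{ij}$ contains $\langle e_i,e_j\rangle$ and has dimension $N+1-i-j>0$. The pencil of $\M^+$ has rank $\rho+1>j$, so $Y^+_{ij}$ is irreducible. The assertions follow.
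\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRees}]
Glue $\cP$ and $\cQ_0$ along their common lower ideal $\cP_0$, and call the resulting poset $\cQ$. The complex $\Delta(\cQ)$ is the union of $\Delta(\cP)$ and $\Delta(\cQ_0)$ along $\Delta(\cP_0)$. It is Cohen-Macaulay by Lemma \ref{LemGlue}.

The elements $T_Z$ and $U_i$ of $\R$ are indexed by $\cQ$. Consider the monomials in them that are supported on chains. Those that involve no $U_i$ form a basis of $\F^+$. The top forms of the others are a basis of the positive weight part of $\R_0$. By Lemma \ref{LemWeight} and induction on the weight, all these monomials together form a basis of $\R$.

Compare monomials of equal degree first by their degree in the $U_i$. Break ties reverse lexicographically, using a linear extension of $\cQ$ that begins with $\cP_0$. It remains to show that each product of two incomparable elements is a leading term.

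For two elements of $\cP$, this was done in Theorem \ref{ThmFiber}. For $U_h$ and $p_{ij}$ with $(i,j)\in\cP_0$ and $h<i$, evaluate \eqref{EqPlucker} with $l=\infty$ on the corresponding elements of $\R$. The difference of the two sides has weight at most $0$, so it lies in $\F^+$. This gives a relation with leading term $U_hp_{ij}$.

Lastly, let $Z\in\cP\setminus\cP_0$. The weight $0$ part of $T_Z$ is a combination $\sum c_{ij}\bar p_{ij}$ over $\cP_0$. Then $U_h(T_Z-\sum c_{ij}p_{ij})$ lies in $\F^+$, which gives a relation with leading term $U_hT_Z$.
\end{proof}

\section{$F$-rationality}

In this section $\operatorname{char}\kk=p>0$.

\begin{thm}\label{ThmFrat}
If $\M$ has type A, then $\R$ is $F$-rational, and so is $\kk[Z]$ for every stratum $Z$ of $Y$. In particular, $\F$ is $F$-rational.
\end{thm}

We use the following standard facts \cite{Sm,ST}. Let $B$ be a Cohen-Macaulay domain of finite type over $\kk$, and let $\Phi\colon F_*\omega_B\to\omega_B$ be the trace of Frobenius. Then $B$ is $F$-injective if and only if $\Phi$ is surjective. There is a smallest nonzero $\Phi$-stable submodule $\tau(\omega_B)$, and it is graded if $B$ is. The support of $Q_B=\omega_B/\tau(\omega_B)$ is the locus where $B$ is not $F$-rational.

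The next lemma is a form of the criterion of Fedder and Watanabe \cite{FW}.

\begin{lemma}\label{LemFW}
Suppose that $B$ is $\mathbb N$-graded, $F$-injective, and $F$-rational outside $V(B_+)$. If $[\omega_B]_0=0$, then $B$ is $F$-rational.
\end{lemma}

\begin{proof}
A power of $B_+$ kills $Q_B$, so $Q_B$ has finitely many nonzero components. The trace maps $[Q_B]_{pj}$ onto $[Q_B]_j$. Hence $Q_B=[Q_B]_0=0$.
\end{proof}

One kind of stratum needs a separate argument.

\begin{lemma}\label{LemSurface}
Suppose that $Z=Y_{ij}$ is a surface, that $i+2\leq j<\rho-1$, and that $Y_{i+1,j+1}$ has at least two points. Then $Z$ has at worst singularities of the form $uv=\sigma^\gamma$.
\end{lemma}

\begin{proof}
Put $q=j-i$. Proposition \ref{PropReducible} gives $\rho_{i+1}=\dim W_{i+1}=q$. Since $j+1<\rho$, \eqref{EqRank} gives $i\geq d$. After a row operation, $a$ is injective on $W_i$.

We have $\dim W_i\leq q+2$. Equality holds, because $\Sigma_{ij}$ modulo scalars dominates the surface $Z$. The kernel of the pencil $W_i\to V_i/V_j$ is thus a bundle $\cE$ of rank $2$ on $\PP^1$. The minors define a dominant rational map to $Z$ from the ruled surface $\PP(\cE)\subseteq\PP^1\times\PP(W_i)$.

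\emph{Claim: for each $L\in Z$, the space $W_L$ is spanned by one vector $w$, and $a(w),b(w)$ do not both lie in $V_j$.}

Let $E$ be the largest subspace of $W_i$ with $b(E)\subseteq a(E)$, and let $t=a^{-1}b\colon E\to E$. No $L\in Y$ lies in $V_j$, since such $L$ would form a set of dimension $1-q<0$. So $L\cap V_j$ is a line for each $L\in Z$. If the claim fails at $L$, it follows that $W_L$ is a $t$-stable subspace of $E$ of dimension at most $2$, and that $a(W_L)\cap V_j\neq0$.

Then $V_j$ meets $a(\ker f(t))$ nontrivially, for some monic quadratic $f$ whose roots are eigenvalues of $t$. There are finitely many such $f$, and $V_j$ is general of codimension $q$ in $V_i$. Hence $\dim\ker f(t)\geq q+1$. Let $c$ be the $e_i$-coordinate of $a$, and put
$$E'=\ker f(t)\cap W_{i+1}=\{w\in\ker f(t):c(w)=c(tw)=0\}.$$
This space has dimension at least $q-1$, and it is $t$-stable because $f$ is quadratic.

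The determinant of the pencil $W_{i+1}\to V_{i+1}/V_{j+1}$ has degree $q$. It is divisible by the determinant of $s_0+s_1t$ on $E'$, whose roots are not regular for $W_{i+1}$. So it has at most one regular root. By Proposition \ref{PropSections}(3), $Y_{i+1,j+1}$ has at most one point. This contradiction proves the claim.

By the claim, $L\mapsto W_L$ is a morphism on the reduced scheme $Z$, and the condition $M_sw\in V_j$ defines a morphism $s\colon Z\to\PP^1$. Together they invert the rational map above. Hence $Z$ is the blowup of $\PP(\cE)$ along $I$.

Moreover, at every point of $\PP(\cE)$ we have $M_sw\in V_j$ and $M_{s'}w\notin V_j$. So $I$ is locally generated there by the coordinates of $M_sw$. By the Smith normal form, this ideal is $(\sigma^\alpha u,\sigma^\beta v)$, where $\sigma$ is a local parameter on $\PP^1$ and $(u:v)$ are coordinates on the fibers. Up to a principal factor it is locally trivial or of the form $(u,\sigma^\gamma)$. The blowup of such an ideal has the stated singularities.
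\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFrat}]
The ring $\R$ is Cohen-Macaulay and $F$-injective by Theorem \ref{ThmRees}. Grade it so that $[S]_1$ has degree $1$ and $\F$ has degree $0$. The torsion-free module $\omega_\R$ embeds in the canonical module of $\R\otimes_\F\Frac\F$, which lives in positive degrees by Lemma \ref{LemFiber}. So $\R$ is $F$-rational by Lemmas \ref{LemLocal} and \ref{LemFW}.

Now let $B=\kk[Z]$, where $Z$ is a stratum of $Y_{ij}$. This domain is Cohen-Macaulay and $F$-injective. Since $\Delta(Z)$ is a cone, $\omega_B$ lives in positive degrees. We use induction on $\delta=\dim Z$. If $\delta\leq1$, the $h$-polynomial of $B$ has degree at most $\delta$. Then $Z$ is a point or a rational normal curve, and $B$ is $F$-rational.

Let $\delta\geq2$, and use the notation of Lemma \ref{LemBoundary}. If $\partial Z$ is a stratum, put $Z_0=\partial Z$ and $r=0$.

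Suppose first that some $Z_0\cap Z_h$ is not a stratum. Then $\delta=2$ and the intersection has at least two points. Also $j+1<\rho$, since otherwise $Z_h$ is a line and the intersection is the point $\partial Z_h$. By Lemma \ref{LemSurface}, $Z$ has toric singularities, so Lemma \ref{LemFW} applies.

Suppose now that all $Z_0\cap Z_h$ are strata. Put $T=p_{ij}$. By Proposition \ref{PropBasis}, $B/TB=\kk[\partial Z]$, and the Mayer-Vietoris sequence
$$0\to B/TB\to\bigoplus_{h=0}^r\kk[Z_h]\to\bigoplus_{h=1}^r\kk[Z_0\cap Z_h]\to0$$
is exact. It commutes with Frobenius, and its terms are Cohen-Macaulay. Duality gives an exact sequence compatible with the traces,
$$0\to\bigoplus_{h=0}^r\omega_{\kk[Z_h]}\to\omega_B/T\omega_B\to\bigoplus_{h=1}^r\omega_{\kk[Z_0\cap Z_h]}\to0.$$
The trace of the middle term is induced by $\Phi(T^{p-1}\,\cdot\,)$, so the image of $\tau(\omega_B)$ is stable. Thus $Q_B/TQ_B$ has a filtration whose factors are quotients of the modules $\omega_{\kk[Z']}$ by stable submodules, where $Z'$ runs through the $Z_h$ and the $Z_0\cap Z_h$. By induction, each factor is zero or all of $\omega_{\kk[Z']}$.

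We exclude the second possibility by showing that $Z$ is regular at the generic point of each $Z'$, so that $Q_B$ vanishes there. For $Z'=Z_h$, this holds because $T$ cuts out a reduced scheme. For $Z'=Z_0\cap Z_h$, we have $j\geq i+2$, and $p_{i+1,j+1}\neq0$ at the generic point. Both $\Omega_{ij}$ and $\Omega_{i+1,j+1}$ are smooth there. So the reduced scheme $Y_{i+1,j+1}$, which has codimension $2$ in $Z$, is locally cut out by two equations. This proves regularity.

We conclude that $Q_B=TQ_B$, and $Q_B=0$ by Nakayama's lemma.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Assume (7). By Lemma \ref{LemTilde}, we may take $\M$ of type A. Theorems \ref{ThmFiber} and \ref{ThmRees} give the initial ideals, and by Subsection \ref{SubsecDeg} both rings are Koszul and Cohen-Macaulay. In positive characteristic they are $F$-rational by Theorem \ref{ThmFrat}.

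In characteristic $0$, the normal form of $\M$ is defined over a finitely generated subring of $\kk$. By generic freeness, the general reductions of $\R$ and $\F$ to positive characteristic are the blowup algebras of matrices of type A. They are $F$-rational, since this property descends from the algebraic closure of the residue field. By Smith's theorem \cite{Sm}, rings whose general reductions are $F$-rational have rational singularities. In all characteristics, then, $\R$ and $\F$ are normal. So (7) implies (1)--(4) and the remaining assertions.

Next, (1) implies (3) by Lemma \ref{LemLocal} and Serre's criterion, and (3) implies (5). By Lemmas \ref{LemTilde} and \ref{LemIntegral}, the quadrics of $\widetilde I$ are integral over $\kk[[I]_2]$, hence over $I$. So (5) forces $I=\widetilde I$, which is (7). By Lemma \ref{LemFiber}, so does (4).

Finally, if $\R$ is Koszul, then all powers of $I$ have linear resolutions \cite[Corollary 3.6]{Bl}. So (2) implies (6). If (6) holds, then $H^0_\mm(S/I)$ vanishes in degrees at least $2$. This module contains $\widetilde I/I$, so $I=\widetilde I$ and (7) holds.
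\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain2}]
For type B, apply Theorem \ref{ThmFiber}. Suppose that $\M$ fails (7) and is not of type B. Since $\F$ is not normal, by Serre's criterion it suffices to show that $Y$ is regular in codimension one.

The ring $\F(\widetilde I)$ is finite over $\F$, and it contains $z_1[S]_1$ for a nilpotent variable $z_1$. So $\dim Y=N-1$. Let $X\subseteq\PP(W)\times Y$ be the blowup of $\PP(W)$ along $I$. It is normal by Lemma \ref{LemLocal}. Over the open set where $\dim W_L=1$, the map $X\to Y$ is an isomorphism, with inverse given by $L\mapsto W_L$.

It remains to consider a general point $L$ of a prime divisor of $Y$ on which $\dim W_L\geq2$. The fiber of $X$ over $L$ is finite, so $W_L$ contains no matrix of rank $2$. Thus $W_L$ is a plane of $2\times2$ matrices of rank at most one, and there are two cases.

\emph{Case 1: some $M_s$ vanishes on $W_L$, and $M_{s'}(W_L)=L$.} The nilpotent variables vanish on $W_L$, so $L$ has zero coordinates in the nilpotent columns. The quotient of $\F$ by the minors involving these columns is the special fiber ring of the remaining blocks. Those blocks have at most $N-2$ variables. So such $L$ form a set of dimension at most $N-3$, a contradiction.

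\emph{Case 2: $W_L$ consists of all matrices with both rows in a line $\langle v\rangle\subseteq L$.} This gives a solution of degree one of $(a-tb)w(t)=0$. As in Lemma \ref{LemTilde}, $v$ is supported on the scroll blocks of size $1$. Write $V=V'\oplus V''$, where $V''$ corresponds to these blocks and has dimension $m$. Let $\M'$ consist of the other blocks, in $N'=N-2m$ variables, and let $Y'\subseteq\Gr(2,V')$ be its variety.

Let $\Xi\subseteq V'$ be the union of the planes in $Y'$. It is the closure of the union of the images of the maps $M'_s$. Hence $\dim\Xi\leq N'+1$, with equality only if $\M'$ has no scroll block.

The projection to $V'$ of any plane in $Y$ is contained in a plane of $Y'$. The planes that meet $V''$ and project into a given nonzero closed cone $\Xi_1\subseteq\Xi$ form a set of dimension at most $\dim\Xi_1+2m-3$. Our divisor has dimension $N'+2m-2$. So $\dim\Xi=N'+1$, the matrix $\M'$ has no scroll block, and $L$ projects onto a general line of $\Xi$. As $\M$ is not of type B, it has at least two nilpotent blocks.

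Use an affine coordinate $s$. On a nilpotent block, the entries of $a-sb$ are the coefficients of the polynomial $(t-s)(z_1+z_2t+\cdots)$. The greatest common divisor of two such polynomials is $t-s$. Thus $s$, and then $w$, is a rational function of $y=M'_sw\in\Xi$. It follows that $\{(y,L'):y\in L'\in Y'\}\to\Xi$ is birational. On a smooth dense open subset $\Xi^\circ$, the plane $L'(y)\in Y'$ through $y$ is therefore unique and depends regularly on $y$.

Near a basis of $L$ whose first vector projects into $\Xi^\circ$, the variety of ordered bases of planes in $Y$ is contained in
$$\{(y+v_1,\ y'+v_2): y\in\Xi^\circ,\ y'\in L'(y),\ v_1,v_2\in V''\}.$$
This variety is smooth and irreducible, of dimension $N+3=\dim Y+4$. So the two varieties agree locally, and $Y$ is smooth at $L$.
\end{proof}

\section{Questions}

Two natural points are not decided by our arguments. The first concerns the special fiber rings that are not Cohen-Macaulay. For the rings $S/I$, the analogous problem is solved in \cite{NTV}.

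\begin{question}
For which $\M$ is $\F(I)$ Koszul but not Cohen-Macaulay?
\end{question}

The second concerns a property that, by the proof of Lemma \ref{LemLocal}, always holds for $\R(I)$ away from the special fiber.

\begin{question}
For which $\M$ are $\R(I)$ and $\F(I)$ strongly $F$-regular?
\end{question}

\end{document}
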